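\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmK}{\mathrm K}
\newcommand{\DD}{\mathbf D}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
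\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Chern numbers and Hilbert's tenth problem]{Chern Numbers, Euler Characteristics and Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification:} 13H15, 13D40, 13H10, 11U05.}

\begin{abstract}
It is known when the first Hilbert coefficients, or the first Euler characteristics, of the parameter ideals of a module form a finite set. We study the infinite sets that arise in equal characteristic zero and find a sharp threshold. For an unmixed module whose non-Cohen--Macaulay locus has dimension at most one, both sets are eventually periodic. When that locus has dimension two, they can encode arbitrary Diophantine equations. In particular, no algorithm decides whether a four-dimensional local domain has a parameter ideal with odd Chern number. There is also a single such domain for which no algorithm decides which congruence classes contain a Chern number.
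\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring and $M$ a finitely generated $R$-module of dimension $r>0$. If $Q$ is a parameter ideal for $M$ and $\lambda$ denotes length, then
\[
\lambda(M/Q^{n+1}M)=\sum_{i=0}^r(-1)^ie_i(Q,M)\binom{n+r-i}{r-i}\qquad (n\gg0).
\]
Two integers attached to $Q$ measure the failure of the Cohen--Macaulay property. They are the {\em Chern number} $e_1(Q,M)\le 0$ and the {\em first Euler characteristic} $\chi_1(Q;M)=\lambda(M/QM)-e_0(Q,M)\ge0$. Letting $Q$ run through all parameter ideals for $M$, we obtain the sets
\[
\Lambda(M)=\{e_1(Q,M)\},\qquad \Xi(M)=\{\chi_1(Q;M)\}.
\]

Much of the theory of non-Cohen--Macaulay modules grew out of the second set. It contains $0$, is a singleton, or is finite precisely when $M$ is Cohen--Macaulay, Buchsbaum, or generalized Cohen--Macaulay, respectively (\cite{Se}, \cite{SV}, \cite{CST}). Work prompted by the conjectures of Vasconcelos \cite{V} showed that the same three statements hold for $\Lambda(M)$ when $M$ is unmixed. See \cite{G1}, \cite{GO} for rings, \cite{G2} for modules, and \cite{MSV} for the sign of $e_1$. Finiteness criteria for related sets of Hilbert coefficients appear in \cite{KT}, \cite{MS} and \cite{TY}.

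These results do not say which integers occur once the sets are infinite. Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos \cite[Introduction]{G2} single out the description of $\Lambda(M)$, and of its gaps in particular, as an open problem. We show that in equal characteristic zero the answer depends on the {\em polynomial type} $p(M)$ of Cuong \cite{Cu}. For unmixed $M$ this is the dimension of the non-Cohen--Macaulay locus of $\widehat M$, and $p(M)\le r-2$. The generalized Cohen--Macaulay modules are those with $p(M)\le0$.

The next case is still orderly. A set $A$ of nonnegative integers is {\em eventually periodic} if, for some $m\ge1$ and all large $n$, one has $n\in A$ exactly when $n+m\in A$.

\begin{Theorem}\label{tame}
Suppose that $R$ contains $\QQ$ and that $p(M)\le1$. Then $-\Lambda(M)$ and $\Xi(M)$ are eventually periodic. This applies to every unmixed $R$-module of dimension at most three.
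\end{Theorem}

Our main result is that nothing of the kind holds one step further. We call a set $\mathcal A$ of positive integers {\em bounded Diophantine} if there is a polynomial $F$ with integer coefficients such that
\[
\mathcal A=\{n\ge1\mid F(n,m_1,\dots,m_t)=0\text{ for some integers }0\le m_i\le n\}.
\]
The composite numbers and the positive sums of two squares are examples.

\begin{Theorem}\label{wild}
Let $k$ be a field of characteristic zero, $d\ge4$ an integer, and $\mathcal A$ a bounded Diophantine set. There exist a complete local domain $R$ with coefficient field $k$, satisfying
\[
\dim R=d,\qquad \operatorname{depth}R=d-1,\qquad p(R)=2,
\]
and positive integers $c,\nu$ such that
\[
\{\text{odd elements of }-\Lambda(R)\}=\{cn^{\nu}-1\mid n\in\mathcal A\}.
\]
The ring $R$ is the completion at the origin of an affine $k$-domain whose equations have rational coefficients and can be computed from $F$ and $d$. If $\mathcal A$ consists of all positive integers, one can take $\nu=4$.

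The same assertions hold with $\Xi(R)$ in place of $-\Lambda(R)$.
\end{Theorem}

\begin{Corollary}\label{undec}
\begin{enumerate}
\item[(a)] There is a four-dimensional complete local domain $R\supseteq\QQ$ for which $-\Lambda(R)$ is not eventually periodic.
\item[(b)] No algorithm decides, from the equations of a four-dimensional affine $\QQ$-domain, whether its local ring at the origin has a parameter ideal with odd Chern number.
\item[(c)] There is a four-dimensional local domain $R$, essentially of finite type over $\QQ$, for which the set
\[
\{m\ge1\mid e_1(Q,R)\equiv1\pmod m\ \text{ for some parameter ideal }Q\}
\]
is not recursive.
\end{enumerate}
The same assertions hold with $-\chi_1$ in place of $e_1$.
\end{Corollary}

Thus the bounds on the polynomial type and on the dimension in Theorem~\ref{tame} are both optimal. From dimension four on, the way $\Lambda(R)$ is distributed in arithmetic progressions admits no effective description. Table~\ref{tab} places these results next to the known ones.

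\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}\hline
$p(M)$ & The sets $-\Lambda(M)$ and $\Xi(M)$ & Reference\\ \hline
$\le0$ & are finite & \cite{G2}, \cite{CST}\\ \hline
$\ge1$ & are infinite, with bounded gaps & Proposition~\ref{AP}\\ \hline
$1$ & are eventually periodic & Theorem~\ref{tame}\\ \hline
$2$ & can encode any bounded Diophantine set & Theorem~\ref{wild}\\ \hline
\end{tabular}
\medskip
\caption{Unmixed modules over local rings containing $\QQ$.}\label{tab}
\end{table}

In Section 2 we show that $-e_1$ and $\chi_1$ are values of one function, taken on sequences of length $r-1$ and $r$. This allows us to treat the two sets together. Theorem~\ref{tame} is proved in Section 3. The proof of Theorem~\ref{wild} has three steps. Section 4 realizes the lengths $\lambda(N/IN)$, for a fixed module $N$ and ideals $I$ with a fixed number of generators, as the invariants of a domain. Section 5 constructs $N$ so that the parity of $\lambda(N/IN)$ tests a system of polynomial equations in an Artinian ring determined by $I$. Section 6 supplies equations that force this Artinian ring to come from an endomorphism of an elliptic curve. The steps are assembled in Section 7.

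Several ingredients are borrowed. Studying Koszul homology through the dualizing complex goes back to Schenzel \cite{Sch}, and rings with prescribed local cohomology were constructed by Evans and Griffith \cite{EG} and by Goto \cite{Go}. Theorem~\ref{tame} rests on quantifier elimination in valued fields \cite{Pas}. Representing integers by endomorphisms of an elliptic curve is Denef's idea \cite{De}, developed further in \cite{KR}. Comparisons of heights are used to prove undecidability in \cite{GPV}. For a recent undecidability theorem of a different kind in commutative algebra, see \cite{BHK}.

\section{Preliminaries}

Our reference for Koszul homology and local cohomology is \cite{BH}. Completing $R$ and $M$ changes neither $\Lambda(M)$ nor $\Xi(M)$. Indeed, modulo $\Ann\widehat M$, every parameter ideal for $\widehat M$ is generated by $r$ elements of $R$. In this section $R$ is therefore complete. We also assume that its residue field is infinite.

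\subsubsection*{Superficial sequences}
Let $Q$ be a parameter ideal for $M$. Choose $x_1,\dots,x_{r-1}\in Q$ in succession, with $x_j$ superficial with respect to $Q$ for $M_{j-1}=M/(x_1,\dots,x_{j-1})M$. At each step, any element whose class lies in a suitable nonempty open subset of $Q/\m Q$ will do. Put $\xx'=x_1,\dots,x_{r-1}$.

\begin{Lemma}\label{sup}
The modules $\rmH_i(\xx';M)$ have finite length for $i\ge1$, and
\[
-e_1(Q,M)=\sum_{i\ge0}(-1)^i\lambda\big(\rmH^0_\m(\rmH_i(\xx';M))\big).
\]
\end{Lemma}

\begin{proof}
By \cite[Proposition 2.2]{G2}, we have $-e_1(Q,M)=\lambda(\rmH^0_\m(M))$ if $r=1$, and
\[
-e_1(Q,M)=\lambda(\rmH^0_\m(M_{r-1}))-\lambda(0:_{M_{r-2}}x_{r-1})\qquad\text{if }r\ge2.
\]
Write $H_i=\rmH_i(x_1,\dots,x_{j-1};M)$ and consider the exact sequences
\[
0\to H_i/x_jH_i\to \rmH_i(x_1,\dots,x_j;M)\to 0:_{H_{i-1}}x_j\to0.
\]
Since $0:_{M_{j-1}}x_j$ has finite length, the first assertion follows by induction on $j$. For $i\ge1$ we then have $\lambda(H_i/x_jH_i)=\lambda(0:_{H_i}x_j)$. Taking $j=r-1$ gives
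\[
\sum_{i\ge1}(-1)^{i-1}\lambda(\rmH_i(\xx';M))=\lambda(0:_{M_{r-2}}x_{r-1}).\qedhere
\]
\end{proof}

\subsubsection*{The deficiency complex}
Let $\omega^\bullet$ be the normalized dualizing complex of $R$ and put $D(-)=\RHom_R(-,\omega^\bullet)$. For a bounded complex $X$ of finitely generated modules, local duality identifies $\rmH_i(D(X))$ with the Matlis dual $\rmH^i_\m(X)^\vee$. Set
\[
K^i(M)=\rmH^i_\m(M)^\vee,\qquad Z=\bigcup_{i<r}\Supp K^i(M),\qquad p(M)=\dim Z.
\]
If $M$ is unmixed, then $Z$ is its non-Cohen--Macaulay locus and $p(M)\le r-2$.

Let $\DD$ be the truncation of $D(M)$ in homological degrees $\le r-1$. It fits into an exact triangle
\begin{equation}\label{triangle}
K^r(M)[r]\longrightarrow D(M)\longrightarrow\DD\longrightarrow K^r(M)[r+1].
\end{equation}
The following consequence of the Artin--Rees lemma is standard.

\begin{Lemma}\label{model}
The complex $\DD$ is represented by a bounded complex of finitely generated $R/J$-modules, for an ideal $J$ with $V(J)=Z\cup\{\m\}$.
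\end{Lemma}

\begin{proof}
Represent $\DD$ by a bounded complex $(X,\partial)$ of finitely generated modules. Its homology is killed by $\fa=\m\cap\bigcap_{i<r}\Ann K^i(M)$. By descending induction choose integers $n_i$ such that
\[
\fa^{n_i}X_i\cap\ker\partial_i\subseteq\fa^{n_{i+1}+1}\ker\partial_i\subseteq\partial(\fa^{n_{i+1}}X_{i+1}).
\]
The modules $X_i'=\fa^{n_i}X_i+\partial(\fa^{n_{i+1}}X_{i+1})$ form an exact subcomplex, and $X/X'$ is killed by a positive power $J$ of $\fa$.
\end{proof}

We fix such a representative.

\begin{Definition}
A finite sequence $\yy$ in $\m$ is {\em admissible} if $(\yy)+J$ is $\m$-primary. In that case we put
\[
\varphi_M(\yy)=\sum_{i=0}^{r-1}(-1)^{r-1-i}\lambda(\rmH_i(\yy;\DD)),
\]
where $\rmH_i(\yy;\DD)=\rmH_i(\rmK_\bullet(\yy)\otimes_R\DD)$.
\end{Definition}

A sequence $\yy$ in $\m$ is admissible if and only if $\rmH_i(\yy;\DD)$ has finite length for all $i\le r-1$. For the ``if'' part, let $\p\in Z$ contain $\yy$, and let $i$ be least with $\rmH_i(\DD)_\p\ne0$. Then $\rmH_i(\yy;\DD)_\p\neq0$ by Nakayama's lemma, so $\p=\m$.

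The number $\varphi_M(\yy)$ depends only on $\yy$ modulo $J$. It is unchanged when $\yy$ is multiplied by an invertible matrix.

\begin{Theorem}\label{formula}
We have
\begin{align*}
\Xi(M)&=\{\varphi_M(\yy)\mid \yy\text{ is admissible of length }r\},\\
-\Lambda(M)&=\{\varphi_M(\yy)\mid \yy\text{ is admissible of length }r-1\}.
\end{align*}
\end{Theorem}

\begin{proof}
Let $\yy$ be a sequence in $\m$ of length $n\in\{r-1,r\}$ such that $\rmH_j(\yy;M)$ has finite length for $j\ge1$. For $i\le r-1$, the triangle \eqref{triangle} and local duality give
\[
\rmH_i(\yy;\DD)\cong\rmH_i(\yy;D(M))\cong\rmH^i_\m(\rmK^\bullet(\yy;M))^\vee\cong\rmH^0_\m(\rmH_{n-i}(\yy;M))^\vee.
\]
The last isomorphism holds because $i\le n$ and the cohomology of $\rmK^\bullet(\yy;M)$ has finite length in degrees less than $n$. In particular, $\yy$ is admissible. If $\yy$ is a system of parameters generating $Q$, we obtain
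\[
\varphi_M(\yy)=\sum_{j\ge1}(-1)^{j-1}\lambda(\rmH_j(\yy;M))=\chi_1(Q;M)
\]
by Serre's formula for $e_0$. If $\yy$ is the sequence $\xx'$ of Lemma~\ref{sup}, we obtain $\varphi_M(\yy)=-e_1(Q,M)$. This proves both inclusions $\subseteq$.

Now let $\yy$ be admissible of length $r$. By prime avoidance, choose successively $x_j\in y_j+J$ outside those minimal primes of $M/(x_1,\dots,x_{j-1})M$ which do not contain $J$. Inductively, every minimal prime $\p\not\supseteq J$ of $M/(x_1,\dots,x_j)M$ has $\dim R/\p\le r-j$. Since $(\xx)+J$ is $\m$-primary, $\xx=x_1,\dots,x_r$ is a system of parameters for $M$. Hence $\varphi_M(\yy)=\varphi_M(\xx)\in\Xi(M)$.

Finally, let $\yy$ be admissible of length $r-1$. Lift the sequence $\yy,0$ in the same way to a system of parameters $\xx$, and put $Q=(\xx)$. Choose the superficial sequence $\xx'$ in $Q$ so that $\xx',x_r$ gives a basis of $Q/\m Q$. As $x_r\in J$, the sequences $\xx'$ and $\yy$ differ modulo $J$ by an invertible matrix. Thus $\varphi_M(\yy)=\varphi_M(\xx')=-e_1(Q,M)$.
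\end{proof}

\section{Periodicity of $\Lambda(M)$ and $\Xi(M)$}

When $p(M)\le1$, Theorem~\ref{formula} reduces the problem to linear algebra over a discrete valuation ring. We use the following consequence of quantifier elimination for henselian valued fields (\cite{Pas}; see also \cite[Section 5]{vdD}).

\begin{Theorem}\label{Pas}
Let $k$ be a field of characteristic zero. A subset of the value group $\ZZ$ which is first-order definable, with parameters, in the valued field $k((t))$ is definable in the ordered group $(\ZZ,+,<)$. By Presburger's theorem, it is therefore eventually periodic if it consists of nonnegative integers.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{tame}]
We may assume that $R$ is complete, with coefficient field $k$. Since $\dim R/J\le1$, the ring $R/J$ is a finite algebra over $V=k[[t]]$. Lengths over $R/J$ and over $V$ agree.

Fix $n\in\{r-1,r\}$ and generators $b_1,\dots,b_h$ of the $V$-module $\m/J$. Modulo $J$, the sequences of length $n$ in $\m$ are given by $y_j=\sum_l c_{jl}b_l$ with $\mathbf c=(c_{jl})\in V^{nh}$. The terms $X_i$ of $\rmK_\bullet(\yy)\otimes\DD$ are finitely generated $V$-modules independent of $\mathbf c$. Fix a presentation of $X_i$, with $m_i$ generators. The differentials are then represented by matrices whose entries are affine linear functions of $\mathbf c$.

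Every subquotient of $X_i$ is a direct sum of at most $m_i$ cyclic modules. Hence $\rmH_i(\yy;\DD)$ has finite length $\ell_i$ if and only if there are cycles $\xi_1,\dots,\xi_{m_i}\in X_i$ and nonzero $a_1,\dots,a_{m_i}\in V$ with the following properties.
\begin{enumerate}
\item[(i)] Every cycle is congruent, modulo boundaries, to some $\sum_j s_j\xi_j$ with $s_j\in V$.
\item[(ii)] Such a sum is a boundary if and only if $a_j$ divides $s_j$ for all $j$.
\item[(iii)] The valuation of $a_1\cdots a_{m_i}$ is $\ell_i$.
\end{enumerate}
This is a first-order condition on $(\mathbf c,\ell_i)$. The set of all sums $\sum_{i=0}^{r-1}(-1)^{r-1-i}\ell_i$ obtained from admissible sequences is therefore definable. Theorems~\ref{formula} and~\ref{Pas} finish the proof.
\end{proof}

A weaker regularity holds for every polynomial type. It explains why the irregular behavior in Theorem~\ref{wild} is exhibited inside a congruence class.

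\begin{Proposition}\label{AP}
Suppose that $R/\m$ is infinite and that $M$ is unmixed with $p(M)\ge1$. Then each of $-\Lambda(M)$ and $\Xi(M)$ contains an infinite arithmetic progression. In particular, their gaps are bounded.
\end{Proposition}

\begin{proof}
Assume that $R$ is complete and let $n\in\{r-1,r\}$. Pad a system of parameters of $R/J$ with zeros to obtain an admissible sequence $y,\yy'$ of length $n$ with $\dim R/(J+(\yy'))=1$. The modules $H_i=\rmH_i(\yy';\DD)$ have dimension at most one, and
\[
\lambda(\rmH_i(y^j,\yy';\DD))=\lambda(H_i/y^jH_i)+\lambda(0:_{H_{i-1}}y^j).
\]
For large $j$ the second term is constant and the first is linear in $j$. By the associativity formula, $\varphi_M(y^j,\yy')$ is eventually linear in $j$, with slope
\[
\sum_{\p}\lambda(R/(\p+(y)))\sum_{i=0}^{r-1}(-1)^{r-1-i}\lambda_{R_\p}((H_i)_\p).
\]
Here $\p$ runs through the nonempty finite set of primes in $Z\cap V(\yy')$ with $\dim R/\p=1$.

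Let $L$ be the completion of $M_\p$. It is unmixed of dimension $r-1\ge2$ and is not Cohen--Macaulay. Since $D(M)_\p\cong D(M_\p)[1]$, the inner sum equals $\varphi_L(\yy')$. By Theorem~\ref{formula}, it belongs to $\Xi(L)$ or to $-\Lambda(L)$. Both sets consist of positive integers, by \cite[Appendice II]{Se} and \cite[Corollary 2.3, Theorem 3.1]{G2}. So the slope is positive.
\end{proof}

\section{Domains with prescribed Chern numbers}

For a finitely generated module $N$ over a local ring, let $L_n(N)$ be the set of finite values of $\lambda(N/IN)$, where $I$ runs through the proper ideals generated by at most $n$ elements.

\begin{Proposition}\label{realize}
Let $C$ be a complete Gorenstein local domain of dimension $d$ with infinite residue field. Let $N\ne0$ be a finitely generated $C$-module with $\dim N\le d-2$. There is a local domain $R$, a finite extension of $C$ with the same residue field, such that $\operatorname{depth}R=d-1$, $p(R)=\dim N$, and
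\[
-\Lambda(R)=L_{d-1}(N),\qquad\Xi(R)=L_d(N).
\]
\end{Proposition}

\begin{proof}
Dualizing a presentation $C^b\to C^a\to N\to0$ gives an exact sequence
\[
0\to C^a\to C^b\to B\to0
\]
with $\Ext^1_C(B,C)\cong N$. The module $B$ has projective dimension one and is free in codimension one, so it is torsion-free.

Choose a nonzero nonunit $\tau\in C$ and a discrete valuation of the fraction field of $C$ at which $\tau$ has positive value. After adding a free summand to $B$, we may assume that $B$ has rank $q-1$, where $q$ is a prime not dividing that value. Then $C[z]/(z^q-\tau)$ is a local domain with the same residue field as $C$.

Embed $B$ in a free module $P$ of rank $q-1$, and choose $0\ne h\in C$ with $hP\subseteq B$. Identify $P$ with the submodule $\bigoplus_{i=1}^{q-1}Chz^i$ of $C[z]/(z^q-\tau)$, and put
\[
R=C\oplus B\ \subseteq\ C'=C\oplus P.
\]
We have $P\cdot P\subseteq hC'\subseteq R$, and hence $BC'\subseteq R$. Thus $R$ is a subring. It is a local domain with maximal ideal $\m_C\oplus B$.

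Now $K^i(R)\cong\Ext^{d-i}_C(R,C)$ is zero for $i<d-1$ and is $N$ for $i=d-1$. Multiplication on $R$ by an element of $B$ factors through the free $C$-module $C'$, so $B$ annihilates $K^{d-1}(R)$. The complex $\DD$ of $R$ is therefore $N[d-1]$, and an element of $R$ acts on $N$ through its component in $C$. It follows that $\varphi_R(\yy)=\lambda(N/\yy N)$. Apply Theorem~\ref{formula}.
\end{proof}

\begin{Example}
Let $k$ be an infinite field, $C=k[[x,y,t]]$ and $N=k[[t]]^a\oplus k^b$ with $a\ge1$. We obtain a three-dimensional domain with $-\Lambda(R)=\Xi(R)=\{aj+b\mid j\ge1\}$. Thus every period occurs in Theorem~\ref{tame}.
\end{Example}

\section{Parity of colengths}

In this section $(S,\n)$ is a two-dimensional Cohen--Macaulay local ring.

\begin{Definition}
A {\em test} over $S$ is a list of polynomials $b_1,\dots,b_l,\sigma\in S[Z_1,\dots,Z_m]$ with $\n\sigma\subseteq(b_1,\dots,b_l)$. A parameter ideal $\q$ of $S$ {\em passes} the test if there is $z\in S^m$ such that
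\[
b_1(z),\dots,b_l(z)\in\q\qquad\text{and}\qquad\sigma(z)\notin\q.
\]
\end{Definition}

The next proposition stores both $\q$ and $z$ in one ideal $I$ of a square-zero extension of $S$. A single generator of $I$ carries all the coordinates of $z$, so the number of generators does not depend on the size of the test.

\begin{Proposition}\label{parity}
Fix a test over $S$ and an integer $n\ge3$. Let
\[
T=S[\ep_0,\dots,\ep_m,\theta_1,\dots,\theta_{n-3}]/(\ep,\theta)^2,
\]
where $(\ep,\theta)$ is the ideal generated by all the new variables. There exist a finitely generated $T$-module $N$ of dimension two and an integer $\kappa\ge1$ such that
\[
\{\text{odd elements of }L_n(N)\}=\{4\kappa\,\lambda(S/\q)-1\mid \q\text{ passes the test}\}.
\]
\end{Proposition}

\begin{proof}
Let $\m_T$ be the maximal ideal of $T$. Choose $\delta\ge1$ bounding the degrees of $b_1,\dots,b_l,\sigma$. Let $U$ and $U'$ be the free $S$-modules of polynomials in $Z_1,\dots,Z_m$ of degree $<\delta$ and $\le\delta$, respectively. We make $W=U^m\oplus U'$ a $T$-module as follows. The $\theta_j$ act as zero, every $\ep_a$ kills $U'$, and for $h=(h_1,\dots,h_m)\in U^m$ we set
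\[
\ep_ah=h_a\in U'\quad(1\le a\le m),\qquad \ep_0h=-\sum_{a=1}^m Z_ah_a\in U'.
\]
Put $T_0=T/(\ep_1,\dots,\ep_m,\theta)$ and $X=T^{n-3}\oplus T_0\oplus W^{l+1}$. Regarding the $b_j$ and $\sigma$ as elements of $U'$, define
\begin{align*}
\xi&=(\theta_1,\dots,\theta_{n-3};\ \ep_0;\ b_1,\dots,b_l,0)\in X,\\
\xi'&=(\theta_1,\dots,\theta_{n-3};\ \ep_0;\ b_1,\dots,b_l,\sigma)\in X,
\end{align*}
and
\[
N=X/\m_T\xi\ \oplus\ X/T\xi\ \oplus\ X/\m_T\xi'\ \oplus\ X/T\xi'.
\]
The module $N$ maps onto $T_0/(\ep_0)=S$, so its support is $\Spec T$. The ideals that contribute to $L_n(N)$ are thus the $\m_T$-primary ideals $I$ with at most $n$ generators.

By Nakayama's lemma, the difference
\[
\lambda(X/(IX+\m_T\xi))-\lambda(X/(IX+T\xi))
\]
is $0$ if $\xi\in IX$ and $1$ otherwise. The same holds for $\xi'$. Since $\xi'\in IX$ implies $\xi\in IX$, we get
\begin{equation}\label{odd}
\lambda(N/IN)\text{ is odd}\iff\xi\in IX\text{ and }\xi'\notin IX.
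\end{equation}

Suppose that $\xi\in IX$. Then $I$ contains all the $\theta_j$, together with an element
\[
\zeta=\ep_0+\sum_{a=1}^m z_a\ep_a,\qquad z=(z_1,\dots,z_m)\in S^m.
\]
These $n-2$ elements are linearly independent in $\m_T/\m_T^2$, and hence in $I/\m_TI$. Therefore
\begin{equation}\label{shape}
I=(\theta_1,\dots,\theta_{n-3},\zeta,x_1,x_2),
\end{equation}
where the images of $x_1,x_2$ in $S$ generate a parameter ideal $\q$.

We now compute $X/IX$ for an arbitrary ideal of the form \eqref{shape}. Since $\zeta h=\sum_a(z_a-Z_a)h_a$, evaluation at $z$ identifies $U'/\zeta W$ with $S$. So there is an exact sequence of $T$-modules
\[
0\to S\to W/\zeta W\to U^m\to0,
\]
whose outer terms are free $S$-modules killed by $(\ep,\theta)$. The sequence $x_1,x_2$ is regular on such modules, so exactness is preserved modulo $(x_1,x_2)$. Consequently, for $b\in U'$,
\begin{equation}\label{eval}
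b\in IW\iff b(z)\in\q.
\end{equation}
Likewise $T/(\theta,\zeta)$ is an extension of $S$ by $S^m$, and $T_0/\zeta T_0=S$. It follows that
\[
\lambda(X/IX)=\kappa\,\lambda(S/\q),\qquad\kappa=(n-3)(m+1)+1+(l+1)(1+m\operatorname{rank}U).
\]

If $\lambda(N/IN)$ is odd, then $\q$ passes the test, by \eqref{odd} and \eqref{eval}. Moreover $\n\sigma(z)\subseteq\q$, so $\m_T\xi'\subseteq IX$. Modulo $I$, the first three summands of $N$ thus have length $\kappa\lambda(S/\q)$, and the last has length $\kappa\lambda(S/\q)-1$. Hence $\lambda(N/IN)=4\kappa\lambda(S/\q)-1$.

Conversely, suppose that $\q=(x_1,x_2)$ passes the test by means of $z$, and define $I$ by \eqref{shape}. Then $\xi\in IX$ and $\xi'\notin IX$ by \eqref{eval}, and the same count applies.
\end{proof}

\section{Parameter ideals of the cone over an elliptic curve}

Let $k$ be a field of characteristic zero, and put
\[
G=v^2w-u^3-uw^2-w^3,\qquad S=k[[u,v,w]]/(G),\qquad\n=(u,v,w)S.
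\]
The equation $G=0$ defines an elliptic curve $E\subseteq\PP^2$ with origin $O=(0:1:0)$, and $\gr_\n(S)$ is the homogeneous coordinate ring of $E$. The $j$-invariant of $E$ is $6912/31$, which is not an algebraic integer, so $E$ has no complex multiplication \cite[Theorem II.6.1]{Si}. Every morphism $E\to E$ fixing $O$ is therefore the multiplication $[n]$ by a unique integer $n$, and its degree is $n^2$.

\subsubsection*{Two rigidity lemmas}
The first lemma allows a test to specify a parameter ideal exactly.

\begin{Lemma}\label{socle}
Let $\alpha,\beta,\gamma,\delta\in S$ and $\mu\ge1$. Put
\[
g=\alpha v+\beta w,\qquad h=\gamma v+\delta w,\qquad \sigma=u^2(\alpha\delta-\beta\gamma)(gh)^{\mu-1}.
\]
For an $\n$-primary ideal $\q$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\q=(g^\mu,h^\mu)$;
\item[(ii)] $g^\mu,h^\mu\in\q$ and $\sigma\notin\q$.
\end{enumerate}
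If they hold, then $\n\sigma\subseteq\q$.
\end{Lemma}

\begin{proof}
Suppose first that $g,h$ is a system of parameters. Multiplication by the transition determinant $(\alpha\delta-\beta\gamma)(gh)^{\mu-1}$ embeds $S/(v,w)=k[u]/(u^3)$ in the Gorenstein ring $S/(g^\mu,h^\mu)$. So $\sigma$ generates the socle of the latter, and all the assertions follow in this case.

It remains to prove (ii) $\Rightarrow$ (i) in general. By prime avoidance, we can change $\alpha,\beta,\gamma,\delta$ by elements of $\n\q$ so that the resulting elements $g',h'$ form a system of parameters. Condition (ii) is preserved. Hence $\q=(g'^\mu,h'^\mu)\subseteq(g^\mu,h^\mu)+\n\q$, and Nakayama's lemma gives (i).
\end{proof}

For a nonzero triple $f=(f_1,f_2,f_3)\in S^3$, write $(f)$ for the ideal it generates and $a(f)$ for the largest $a$ with $(f)\subseteq\n^a$. Let $f^*$ be the image of the triple $f$ in the component of degree $a(f)$ of $\gr_\n(S)$.

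\begin{Lemma}\label{rigid}
Suppose that $\lambda(S/(f))<\infty$ and $G(f)\in\n(f)^3$. Then the forms $f^*$ have no common zero on $E$, and they define a morphism $E\to E$ of degree $a(f)$.
\end{Lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Put $a=a(f)$. Since $G(f)\in\n^{3a+1}$, we have $G(f^*)=0$. If the forms $f^*$ have no common zero, they therefore define a morphism $E\to E$. It pulls $\mathcal O_E(1)$ back to $\mathcal O_E(a)$, and so has degree $a$.

Suppose that there is a common zero. The blow-up $Y$ of $\n$ is a regular surface with exceptional curve $E$. We have $(f)\mathcal O_Y=\mathcal O_Y(-aE)\,\mathfrak b$, where the zero set of the ideal sheaf $\mathfrak b$ is the finite set of common zeros of $f^*$. Blow up one of these points, divide the pullback of $\mathfrak b$ by the largest possible power of the ideal of the new exceptional curve, and repeat. By principalization on regular surfaces, this process ends with the unit ideal on some surface $Y'$.

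The ideal $(f)\mathcal O_{Y'}$ is invertible, so $f$ defines a morphism $\pi\colon Y'\to\PP^2$. On the last exceptional curve $L\cong\PP^1$, this morphism is given by three binary forms of one positive degree without common zeros. Hence $\pi|_L$ is not constant.

Locally on $Y'$ write $f=sf'$, where $s$ generates $(f)\mathcal O_{Y'}$. The hypothesis gives $G(f')\in\n\mathcal O_{Y'}$, so $\pi$ maps the closed fiber of $Y'$ into $E$. We obtain a nonconstant morphism $\PP^1\to E$, which is impossible.
\end{proof}

\subsubsection*{Arithmetic in $S/\q$}
An {\em elementary system} is a finite set of equations in integer unknowns $n_0,\dots,n_s$, each having one of the forms
\[
n_i=1,\qquad n_i+n_j=n_l,\qquad n_i^2+1=n_j^2+2n_l^2.
\]
We call it {\em bounded} if every integer solution satisfies $|n_i|\le|n_0|$ for all $i$.

\begin{Proposition}\label{arith}
For every bounded elementary system there exist a test over $S$ and an integer $\mu\ge1$ such that
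\[
\{\lambda(S/\q)\mid\q\text{ passes the test}\}=\{3\mu^2n_0^4\mid (n_0,\dots,n_s)\text{ is a solution},\ n_0\ne0\}.
\]
\end{Proposition}

\begin{proof}
The graph $\{(P,P',P+P')\}$ of addition on $E$ is closed in $(\PP^2)^3$. Fix finitely many multihomogeneous polynomials $\Theta$ over $\QQ$ that define it. Let $\rho\ge3$ bound their total degrees, and put $\mu=3\rho+1$.

The test has a triple $f^{(i)}$ of unknowns for each $1\le i\le s$. It also has five unknowns $f^{(0)}_1,\alpha,\beta,\gamma,\delta$. Define $g,h,\sigma$ as in Lemma~\ref{socle}, and put $f^{(0)}=(f_1^{(0)},g,h)$. We require $\sigma\neq0$ in $S/\q$, together with the following conditions in $S/\q$.
\begin{enumerate}
\item[(a)] $g^\mu=h^\mu=0$ and $u\sigma=v\sigma=w\sigma=0$.
\item[(b)] For every $0\le i\le s$,
\[
G(f^{(i)})=0,\qquad g^3,h^3\in(f^{(i)}),\qquad f^{(i)}_1,f^{(i)}_3\in(u,w).
\]
\item[(c)] For each equation $n_i=1$, we have $f^{(i)}=(u,v,w)$.
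\item[(d)] For each equation $n_i+n_j=n_l$, all the $\Theta(f^{(i)},f^{(j)},f^{(l)})$ vanish.
\item[(e)] For each equation $n_i^2+1=n_j^2+2n_l^2$,
\[
vf_2^{(i)}-f_2^{(j)}\big(f_2^{(l)}\big)^2\in(u,w).
\]
\end{enumerate}
Each membership becomes a polynomial equation once its coefficients are added as unknowns. So this is a test.

\smallskip
{\em From the test to a solution.} Suppose that $\q$ passes, and fix values in $S$ for the unknowns. Lemma~\ref{socle} gives $\q=(g^\mu,h^\mu)$. Put $\fa=(g^3,h^3)$, so that $\q\subseteq\n\fa^\rho$. By (b) we have $\fa\subseteq(f^{(i)})+\n\fa$, and hence $\fa\subseteq(f^{(i)})$. Writing $a_i=a(f^{(i)})$ and $a=\max_i a_i$, we obtain
\begin{equation}\label{deep}
\q\subseteq\n\,(f^{(i)})^\rho\ \text{ for all }i,\qquad\text{and so}\qquad\q\subseteq\n^{\rho a+1}.
\end{equation}
Since $g$, $h$ and $G(f^{(0)})$ lie in $\n$, so does $f_1^{(0)}$. Thus $a\ge a_0\ge1$.

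By (b) and \eqref{deep}, Lemma~\ref{rigid} applies to every $f^{(i)}$. It yields a morphism $\phi_i\colon E\to E$ of degree $a_i$. In $S/(u,w)=k[[v]]$, the elements $f^{(i)}_1$ and $f^{(i)}_3$ have order greater than $a_i$. So the first and third forms of $f^{(i)*}$ vanish at $O$, and the second does not. Therefore $\phi_i=[n_i]$ for an integer $n_i$, we have $a_i=n_i^2$, and $f_2^{(i)}$ has order exactly $n_i^2$ in $k[[v]]$. In particular $n_0\ne0$.

We check that $(n_0,\dots,n_s)$ is a solution.
\begin{itemize}
\item In (c), the congruence holds modulo $\n^2$, so $\phi_i$ is the identity and $n_i=1$.
\item In (d), the form $\Theta(f^{(i)*},f^{(j)*},f^{(l)*})$ has degree at most $\rho a$, so it vanishes by \eqref{deep}. Hence $[n_i]+[n_j]=[n_l]$.
\item In (e), the two terms are congruent in $k[[v]]$ modulo $v^{\rho a+1}$, and the first has order $n_i^2+1\le\rho a$. Their orders therefore agree, that is, $n_i^2+1=n_j^2+2n_l^2$.
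\end{itemize}
Finally, $(1:0:0)\notin E$, so the last two forms of $f^{(0)*}$ have no common zero on $E$. They are thus a regular sequence of forms of degree $n_0^2$ in $\gr_\n(S)$, and
\[
\lambda(S/\q)=\lambda(S/(g^\mu,h^\mu))=3\mu^2n_0^4.
\]

\smallskip
{\em From a solution to the test.} Take a solution with $n_0\ne0$. The line bundle $\mathcal O_E(1)=\mathcal O_E(3O)$ is symmetric, so $[n]^*\mathcal O_E(1)\cong\mathcal O_E(n^2)$. As $E$ is projectively normal, $[n_i]$ is given by a triple $f^{(i)}$ of forms of degree $n_i^2$ without common zeros on $E$. Scale it so that
\[
f^{(i)}\equiv(0,v^{n_i^2},0)\pmod{(u,w)}.
\]
For $n_i=0$ this triple is $(0,1,0)$, and for $n_i=\pm1$ it is $(\pm u,v,\pm w)$.

Let $g,h$ be the last two entries of $f^{(0)}$. They form a system of parameters. They also lie in $(v,w)$: this is clear if $n_0=\pm1$, and otherwise it follows from $\n^3\subseteq(v,w)$. Choose $\alpha,\beta,\gamma,\delta$ accordingly and put $\q=(g^\mu,h^\mu)$. By Lemma~\ref{socle}, condition (a) holds and $\sigma\notin\q$.

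If $n_i\neq0$, the complete intersection $S/(f_2^{(i)},f_3^{(i)})$ has socle degree $2n_i^2<3n_0^2$. So $g^3,h^3\in(f^{(i)})$, which is also true if $n_i=0$. The remaining conditions in (b)--(e) hold in $S$ by construction. Thus $\q$ passes the test, and its colength is $3\mu^2n_0^4$.
\end{proof}

\section{Diophantine sets of Chern numbers}

\begin{Lemma}\label{elementary}
Let $\mathcal A$ be a bounded Diophantine set. There exist a bounded elementary system and an integer $e\ge1$ such that the values of $n_0$ on its solutions are exactly the numbers $(2n)^e$ with $n\in\mathcal A$.
\end{Lemma}

\begin{proof}
The equation $y=x^2$ is equivalent to the pair
\[
y'+1=y,\qquad y^2+1=y'^2+2x^2,
\]
with one extra unknown $y'$. Products are expressed by $2xy=(x+y)^2-x^2-y^2$, and $x=0$ is expressed by $x+x=x$. Write the inequalities $n\ge1$ and $0\le m_i\le n$ as equations, using sums of four squares. Then introduce an unknown for every intermediate step in the evaluation of these equations and of $F$. We obtain an elementary system which is solvable for a given $n$ if and only if $n\in\mathcal A$.

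In every solution, all the unknowns are bounded in absolute value by a fixed polynomial in $n$. They are therefore bounded by $(2n)^e$, if $e$ is a sufficiently large power of $2$. Adjoin unknowns and equations that compute $2n,(2n)^2,(2n)^4,\dots,(2n)^e$, and call the last of these $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
Apply Lemma~\ref{elementary} and Proposition~\ref{arith} to $\mathcal A$. To the resulting test apply Proposition~\ref{parity}, allowing $n'=d-1$ generators in the case of $\Lambda$ and $n'=d$ generators in the case of $\Xi$. After renaming the variables, we obtain a two-dimensional module $N$ over a ring
\[
T=S[\ep_0,\dots,\ep_b]/(\ep_0,\dots,\ep_b)^2
\]
such that the odd elements of $L_{n'}(N)$ are the numbers
\[
12\kappa\mu^2(2n)^{4e}-1,\qquad n\in\mathcal A.
\]
If $\mathcal A$ consists of all positive integers, use instead the empty system in the single unknown $n_0$. The odd elements are then the numbers $12\kappa\mu^2n^4-1$ with $n\ge1$.

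It remains to present $T$ as a quotient of a Gorenstein domain of dimension $d$. Put
\[
C=k[[u,v,w,t,t_5,\dots,t_d]][\ep_0,\dots,\ep_b]\big/\big(\ep_a^2-t-aG\mid0\le a\le b\big).
\]
This is a complete local complete intersection of dimension $d$. The elements $t+aG$ are pairwise nonassociate primes of the power series ring, so they are independent modulo squares in its fraction field. Hence $C$ is a domain. Sending $t,t_5,\dots,t_d$ to zero defines a surjection $C\to T$. Proposition~\ref{realize}, applied to the $C$-module $N$, now gives the ring $R$.

Every step can be carried out with polynomials over $\QQ$. Let $C_0$ be the affine $\QQ$-domain defined by the equations of $C$. The test and a presentation matrix of $N$ over $C_0$ are written down explicitly from $F$. In Proposition~\ref{realize} take $\tau=t$, an extension of the $t$-adic valuation, and $q$ odd. This is allowed because the value of $t$ is a power of $2$. The embedding $B\subseteq P$ and the element $h$ are found by linear algebra over the fraction field of $C_0$. This produces a finite $C_0$-subalgebra $R_0$ of $C_0[z]/(z^q-t)$, whose equations are computed by elimination. By flat base change, $R$ is the completion of $k\otimes_\QQ R_0$ at the origin.
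\end{proof}

For the corollary we use the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Da}). It states that every recursively enumerable set of nonnegative integers has the form
\[
\{q\ge0\mid F_0(q,m_1,\dots,m_t)=0\text{ for some integers }m_i\ge0\}
\]
for a polynomial $F_0$ over $\ZZ$. In particular, no algorithm decides whether a polynomial over $\ZZ$ has a zero in nonnegative integers.

\begin{proof}[Proof of Corollary~\ref{undec}]
We apply Theorem~\ref{wild} with $k=\QQ$ and $d=4$, recalling that completion does not affect $\Lambda$.

(a) Take for $\mathcal A$ the set of all positive integers. The odd elements of $-\Lambda(R)$ form an infinite set of density zero. So $-\Lambda(R)$ is not eventually periodic.

(b) Let $F$ be a polynomial in $m_1,\dots,m_t$ alone. The corresponding set $\mathcal A$ is nonempty if and only if $F$ has a zero in nonnegative integers. So this happens if and only if $R$ has an odd Chern number.

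(c) Choose a recursively enumerable, nonrecursive set $\mathcal P$ of primes congruent to $3$ modulo $4$, and let $F_0$ represent it as above. Let $\mathcal A$ be the set of $n\ge1$ such that
\[
\big(n-q(y^2+1)\big)^2+F_0(q,m_1,\dots,m_t)^2=0
\]
for some integers $q,y,m_1,\dots,m_t$ between $0$ and $n$. No prime congruent to $3$ modulo $4$ divides $y^2+1$, and $y$ may be taken arbitrarily large. So such a prime divides an element of $\mathcal A$ if and only if it belongs to $\mathcal P$.

The odd Chern numbers of the corresponding ring $R$ are the numbers $1-cn^\nu$ with $n\in\mathcal A$. Let $q\equiv3\pmod4$ be a prime not dividing $c$. Then $R$ has a Chern number congruent to $1$ modulo $2q$ if and only if $q\in\mathcal P$. Only finitely many primes divide $c$, so the set in (c) is not recursive.

The proofs for $\chi_1$ are the same.
\end{proof}

Two cases are not reached by our methods. The proof of Theorem~\ref{tame} needs characteristic zero in Theorem~\ref{Pas}, and the domains of Proposition~\ref{realize} are not normal.

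\begin{Question}
Does Theorem~\ref{tame} hold in positive and in mixed characteristic? Can the ring in Theorem~\ref{wild} be chosen normal when $d\ge5$?
\end{Question}

\end{document}
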